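# The spread conjecture holds for every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Gregory, Hershkowitz and Kirkland in full: for every $n\ge2$, the unique $n$-vertex graph of maximum spread is $K_{\lfloor 2n/3\rfloor}\vee\overline K_{\lceil n/3\rceil}$. It is also the unique maximizer among loopless digraphs. The same method gives the sharp constant in Zhan's problem on symmetric matrices with entries in an arbitrary interval, proves the Fallat–Xing conjecture for every interval and all large $n$, and determines the limiting joint range of the largest and smallest eigenvalues of graphs. No computer is used.

## 1. Introduction

The *spread* $\operatorname{spr}(A)$ of a square matrix is the largest distance between two of its eigenvalues. For the adjacency matrix of a graph it equals $\lambda_1-\lambda_n$. In 2001, Gregory, Hershkowitz and Kirkland [5] conjectured that, for every $n$, it is uniquely maximized by $K_{\lfloor 2n/3\rfloor}\vee\overline K_{\lceil n/3\rceil}$.

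Write $E_{n,k}(a)$ for the $n\times n$ matrix equal to $a$ on a principal $k\times k$ block and to $1$ elsewhere.

### Previous results

Breen, Riasanovsky, Tait and Urschel [2] proved the conjecture for $n$ beyond an unspecified threshold, using graph limits, interval arithmetic and computer algebra. They also proved the bound $2n/\sqrt3$ for symmetric matrices with entries in $[0,1]$. They asked about digraphs and about the trade-off between $\lambda_1$ and $-\lambda_n$. Lu and Urschel [7] extended their results to nonsymmetric matrices, again requiring large $n$ in the loopless case.

Zhan [9] asked for the maximum spread of a symmetric matrix with entries in a given interval. By scaling, the interval is $[a,1]$ with $-1\le a<1$, and Zhan solved the case $a=-1$. Fallat and Xing [4] conjectured that $E_{n,k}(a)$ is optimal when $k$ is a nearest integer to $n/(3+a)$. Calkin et al. [3] proved this for $n\le7$, and for $a=0$ when $n=8$ or $3\mid n$.

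The recent preprint [10] determines the leading term of the maximum of each positive combination of $\lambda_1$ and $-\lambda_n$. It does not classify the maximizers of each finite order.

### New results

**Theorem 1.** *Let $n\ge2$, and let $H$ be an $n\times n$ matrix with entries in $[0,1]$, not necessarily symmetric.*

*(a) If $H$ has zero diagonal, then $\operatorname{spr}(H)^2\le\lfloor\frac43(n^2-n+1)\rfloor$. Equality holds exactly for the adjacency matrices of $K_{\lfloor 2n/3\rfloor}\vee\overline K_{\lceil n/3\rceil}$.*

*(b) In general, $\operatorname{spr}(H)^2\le\lfloor\frac43n^2\rfloor$. Equality holds exactly when $H$ is permutation similar to $E_{n,k}(0)$, with $k$ the integer nearest to $n/3$.*

**Theorem 2.** *Let $-1<a<1$ and $n\ge2$. Consider symmetric $n\times n$ matrices with entries in $[a,1]$.*

*(a) Every such matrix has spread at most $2n/\sqrt{3+a}$. Hence the Fallat–Xing conjecture holds whenever $n/(3+a)$ is an integer. For every $n$, the maximum squared spread exceeds the conjectured value by less than $1$.*

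*(b) For $n\ge n_0(a)$, the maximizers are exactly the matrices permutation similar to $E_{n,k}(a)$, with $k$ a nearest integer to $n/(3+a)$.*

For $a\neq0$ and $n<n_0(a)$, we do not prove the exact Fallat–Xing conjecture beyond what (a) gives.

Let $\mathcal R$ be the closure of the set of pairs $(\lambda_1(G)/n,\,-\lambda_n(G)/n)$ over all graphs $G$ of all orders $n$. The weighted maxima of [10] give supporting lines of $\mathcal R$. We determine the set itself.

**Theorem 3.** *A pair $(\lambda,\nu)$ lies in $\mathcal R$ if and only if $0\le\nu\le\lambda$ and it is coordinatewise at most one of the following pairs:*

*(i) $(\lambda_{\max},-\lambda_{\min})$ for a matrix $\begin{pmatrix}p&k&0\\p&0&r\\0&k&0\end{pmatrix}$ with $p,k,r\ge0$ and $p+k+r=1$;*

*(ii) $\big(\tfrac12(1-k+\sqrt{1+2k-7k^2}),\,k\big)$ with $0\le k\le\frac12$.*

These are the limits of the graphs $(K_{pn}\cup\overline K_{rn})\vee\overline K_{kn}$ and $K_{(1-2k)n}\vee\overline K_{kn}\vee\overline K_{kn}$.

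### Method

As in [2, 5], the complement of an extremal graph splits into two threshold graphs. We replace one by a clique of real order, with an exact formula for the gain (Lemma 4). We view the construction of the other as a planar control problem and show that one switch is optimal (Lemma 5). This leaves two families of $3\times3$ matrices. The gain in the first step is then large enough to force the clique to have integer order.

The control argument is in the spirit of Miele's line-integral method [8], and its conclusion resembles the clique/star dichotomy of Ahlswede and Katona [1]. A recursion with real-order split graphs is also used in [11], for a spectral radius problem.

Theorems 2 and 3 use three standard facts from [6]: graphons form a compact space in the cut metric, finite graphs are dense in it, and the largest and smallest eigenvalues are continuous on it. Theorem 1 does not use graph limits.

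## 2. Reduction to three blocks

Fix $a\in(-1,1)$ and put $b=1+a$, $c=1-a$. A *kernel of mass $n$* is a bounded symmetric measurable function of two variables on a measure space of total mass $n$, viewed as an operator on $L^2$. Matrices correspond to counting measure. Null sets are ignored, and $J$ is the constant kernel $1$. We study
$$A=J/c-B,\qquad 0\le B\le1,$$
so that $cA$ takes values in $[a,1]$.

A parameter $\varepsilon\in\{0,1\}$ keeps track of loops. The value $\varepsilon=1$ is used only when $c=1$ and $B$ is the adjacency matrix of a simple graph. A *clique of mass $k$* is the constant kernel $1-\varepsilon/k$ on a set of mass $k$. Its degree is $k-\varepsilon$.

A *threshold* graph or step kernel is built by repeatedly adding either isolated points or a clique joined to everything built so far. When $\varepsilon=1$ we add one vertex at a time. When $\varepsilon=0$ we also call $L^2$-limits of such kernels threshold.

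The rule
$$B(u,v)=1\iff\phi(u)\phi(v)>\gamma,$$
with $B=0$ otherwise, $0\le\phi\le\infty$ and $0\cdot\infty=0$, defines a threshold graph or kernel. Indeed, if $\phi$ takes finitely many values, then either its maximizers are joined to everything or its minimizers are isolated. In general, approximate $\phi$ from below.

Suppose $A$ has largest eigenvalue $\lambda>\varepsilon$ and smallest eigenvalue $-\nu<0$, and put $s=\lambda+\nu$. Call $B$ *normal* if there are corresponding eigenfunctions $x,z$ and a partition into sets $P,N$ of positive mass such that:

1. No $\lambda$-eigenfunction has integral zero, $\int x=c\lambda$, and $\beta:=c^{-1}\int z\ge0$.
2. $B=0$ on $P\times N$, and the restriction $B_N$ is threshold.
3. On $P$ we have $x\ge0$ and $z>0$. If $\beta=0$, then also $x\ge0$ and $z\le0$ on $N$.

For normal $B$, the operator $\lambda+B=(\lambda-A)+J/c$ is positive definite, and the eigenvalue equations read
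$$Bx=\lambda(1-x),\qquad Bz=\nu z+\beta.\tag{1}$$
In particular $x\le1$ on $P$.

### The first side

**Lemma 4.** *Let $B$ be normal. Let $q$ be the mass of $P$, let $m=\operatorname{ess\,sup}_Pz$, and let $Z=\int_Pz$. There is $h\ge m$ with*
$$(\nu+\varepsilon+\beta/h)(\nu h+\beta)=\nu Z+\beta q.\tag{2}$$
*For any such $h$, put*
$$k=\nu+\varepsilon+\frac\beta h,\qquad \delta=\frac{h-z}{h+\beta/s},\qquad D=\int_P(1-x)\delta\ \ge0 .$$
*Then $k\le q$ and*
$$\int_P(h-z)=(q-k)(h+\beta/\nu).\tag{3}$$
*Obtain $B'$ by replacing $B_P$ with a clique of mass $k$ and isolated mass $q-k$. Then $x,z$ can be modified on $P$ to solutions $x',z'$ of (1) for $B'$, with $0\le x'\le1$ on $P$ and*
$$\int x'=\int x+D,\qquad\int z'=\int z.$$

*Proof.* By (1), $\nu m+\beta\le Z-\varepsilon m$, so
$$\nu+\varepsilon+\beta/m\le Z/m\le q.$$
At $h=m$, the left side of (2) is therefore at most $(Z/m)(\nu m+\beta)\le\nu Z+\beta q$. It tends to infinity with $h$, so a solution $h\ge m$ exists, and $k\le q$. Identity (3) is a rearrangement of (2).

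Put $\kappa=k-\varepsilon$. On the clique set $x'=\lambda/(\lambda+\kappa)$ and $z'=h$. On the isolated part set $x'=1$ and $z'=-\beta/\nu$. These satisfy (1), and (2) gives $\int_Pz'=Z$.

The symmetry $\int_Pz\,Bx=\int_Px\,Bz$ and (1) give
$$\int_P(1-x)(sz+\beta)=\nu Z+\beta q=k\kappa h .$$
Dividing by $sh+\beta=(\lambda+\kappa)h$, we obtain
$$\int_P(1-x)-D=\frac{k\kappa}{\lambda+\kappa}=\int_P(1-x').\qquad\square$$

### The second side

When $(t+B)y=1$ has a solution, put $\psi_B(t)=1-\int y$. By symmetry of $B$, this does not depend on the solution. The quantity $1-\psi_B$ is additive over disjoint unions. Also, $\psi_B(t)=1-c$ exactly when $J/c-B$ has a $t$-eigenfunction with nonzero integral.

Adding mass $\mu$ changes $\psi$ to $\psi'$, where
$$\psi'=\psi-\frac\mu t\quad\text{(isolated)},\qquad \psi'\Big(1+\frac{\mu\psi}{t-\varepsilon}\Big)=\psi\quad\text{(joined clique)}.\tag{4}$$
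For the second rule, use the value $y_0=\psi'/(t-\varepsilon)$ on the new block and $(1-\mu y_0)y$ on the old part.

**Lemma 5.** *Let $\lambda>\varepsilon$ and $\nu>0$. Let $B$ consist of a threshold graph or kernel of positive mass and possibly some further isolated mass, with total mass $\ell$. Suppose $\lambda+B$ and $\nu-B$ are positive definite and $\psi_B(\lambda)>-(1-\varepsilon)\lambda/\nu$.*

*If $B\ne0$, then one of the following kernels has mass at most $\ell$ and the same values $\psi(\lambda)$ and $\psi(-\nu)$ as $B$:*

- *the disjoint union of a clique of mass $r\in(\varepsilon,\nu+\varepsilon)$ and an independent set of mass $p\ge0$;*
- *the join of a clique of mass $r\in(0,\nu)$ and an independent set of mass $p>\varepsilon$.*

*Proof.* First suppose $B$ is built in finitely many steps. Put
$$\alpha=\sqrt{\lambda(\lambda-\varepsilon)},\quad\gamma=\sqrt{\nu(\nu+\varepsilon)},\quad\xi=\frac\lambda\alpha\psi(\lambda),\quad\omega=\frac\nu\gamma\psi(-\nu).$$
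Regard mass as time, starting at time $\varepsilon$, when $(\xi,\omega)=(\alpha/\lambda,\gamma/\nu)$. By (4), the two kinds of step follow the flows
$$\mathrm I:\ (\dot\xi,\dot\omega)=\Big(-\frac1\alpha,\frac1\gamma\Big),\qquad \mathrm{II}:\ (\dot\xi,\dot\omega)=\Big(-\frac{\xi^2}\alpha,\frac{\omega^2}\gamma\Big).$$

Neither coordinate blows up during a step. For $\varepsilon=0$, every intermediate stage is a restriction of $B$ and inherits positive definiteness. For $\varepsilon=1$, this holds at integer times. There $\xi,\omega>0$, since restriction can only decrease $\langle1,(\lambda+B)^{-1}1\rangle$. In between, $1/\xi$ and $1/\omega$ are linear under flow II.

Thus $\xi$ is nonincreasing and $\omega\ge1$ is increasing. The path stays in
$$\mathcal D=\{\xi\le\omega,\ \ \alpha\xi+\gamma\omega>0,\ \ \gamma\xi+\alpha\omega>0\}.$$
The last inequality follows from the hypothesis on $\psi_B(\lambda)$. The middle expression has derivative $0$ or $\omega^2-\xi^2$, which is nonnegative on $\mathcal D$.

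Introduce
$$X=\frac1{\alpha\xi+\gamma\omega},\qquad Y=\frac{\xi\omega}{\gamma\xi+\alpha\omega},\qquad\rho=\frac\xi\omega .$$
On $\mathcal D$, the ratio $\rho$ ranges over $(-\min(\alpha/\gamma,\gamma/\alpha),1]$. On this interval
$$XY=\frac\rho{(\alpha\rho+\gamma)(\gamma\rho+\alpha)}$$
increases strictly from $-\infty$ to $(\alpha+\gamma)^{-2}$. So $(X,Y)$ maps $\mathcal D$ homeomorphically onto $\{X>0,\ XY\le(\alpha+\gamma)^{-2}\}$. The path starts on the diagonal, at $X_0=Y_0=1/(\lambda+\nu)$. The flows become
$$\mathrm I:\ \dot X=0,\ \ \dot Y=-\frac{1-\rho^2}{(\gamma\rho+\alpha)^2};\qquad \mathrm{II}:\ \dot Y=0,\ \ \dot X=-\frac{1-\rho^2}{(\alpha\rho+\gamma)^2}.$$

The path is therefore a monotone staircase ending at some point $(X_1,Y_1)$. Conversely, the flows realize every staircase with these endpoints, since the rectangle they span lies in the image of $\mathcal D$.

The function $K=(\alpha\rho+\gamma)^2/(1-\rho^2)$ has derivative $2(\alpha\rho+\gamma)(\gamma\rho+\alpha)/(1-\rho^2)^2>0$, so it is an increasing function of $XY$. Also $(\gamma\rho+\alpha)^2/(1-\rho^2)=K+\alpha^2-\gamma^2$. Parametrize a staircase by length $\sigma\in[0,\sigma_1]$. Its duration is
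$$(\alpha^2-\gamma^2)(Y_0-Y_1)+\int_0^{\sigma_1}K(XY)\,d\sigma .$$

Now $4XY=(2X_0-\sigma)^2-(X-Y)^2$, and
$$|X-Y|\le\min\{\sigma,\ |X_1-Y_1|+\sigma_1-\sigma\}.$$
The staircase with two legs, the longer one first, attains this bound for every $\sigma$. Hence it has the least duration.

For a general threshold kernel, apply this to step approximations, which eventually satisfy the same strict hypotheses. The resulting two-leg paths are monotone in $\xi$ and $\omega$, hence uniformly bounded. A subsequence converges to a two-leg path with the required endpoint and duration.

The two-leg path spends time less than $\nu$ in flow II, because $1/\omega\le\nu/\gamma$ decreases there at rate $1/\gamma$ and stays positive. It spends positive time there, because the Neumann series gives $\psi_B(-\nu)>1+\ell/\nu$ when $B\ne0$. The two orders of the legs give the two stated kernels. $\square$

### The models

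Let $U$ be the $3\times3$ matrix with every row equal to $(p,k,r)$. The *models* of mass $p+k+r$ are
$$\mathsf C=\frac Uc-\begin{pmatrix}0&0&0\\0&k-\varepsilon&0\\0&0&r-\varepsilon\end{pmatrix}\qquad(p\ge0,\ \varepsilon<r\le k),$$
$$\mathsf S=\frac Uc-\begin{pmatrix}0&0&r\\0&k-\varepsilon&0\\p&0&r-\varepsilon\end{pmatrix}\qquad(p>\varepsilon,\ 0<r\le k).$$
The *trivial model* $\mathsf T$, of mass $p+k$, is their common upper-left $2\times2$ block.

**Proposition 6.** *Let $B$ be normal of mass $n$, and take $k,D$ from Lemma 4. Some model of mass at most $n$, with this value of $k$, has eigenvalues $-\nu$ and $\lambda'\ge\lambda$. If $D>0$, then $\lambda'>\lambda$. If $c=1$, then $\lambda'\ge\lambda+D$. The model is trivial only if $B_N=0$.*

*Proof.* Let $\lambda'$ be the largest eigenvalue of $A'=J/c-B'$. By Lemma 4, $A'z'=-\nu z'$ and
$$\langle x',(A'-\lambda)x'\rangle=\frac Dc\int x'.$$
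If $c=1$, then $A$ is a nonnegative kernel and $\lambda$ is simple, so $0\le x\le1$ everywhere. Hence $\|x'\|^2\le\int x'$. This proves the claims about $\lambda'$.

If $\beta=0$, then (1) shows that $B$ vanishes between $\{z<0\}$ and its complement. The proof of Lemma 4 also applies to this set, with $-z$ in place of $z$. Making both replacements can only increase the gain $D$, and yields $\mathsf C$ with $k=r=\nu+\varepsilon$.

Suppose $\beta>0$. We claim that $\nu-B_N$ is positive definite. Otherwise, take a nonnegative top eigenfunction $g$ of $B_N$ with $\int g=Z$. Then $w=z1_P-g$ has integral zero, and
$$0\le\langle w,(\nu+A)w\rangle=\langle w,(\nu-B)w\rangle\le-\beta Z<0,$$
a contradiction.

Let $B''$ be $B'$ with the new clique removed. Both $\lambda'+B'$ and $\nu-B''$ are positive definite. We have $\psi_{B'}(\lambda')=\psi_{B'}(-\nu)=1-c$, and so
$$\psi_{B''}(\lambda')=1-c+\frac k{\lambda'+k-\varepsilon}.$$
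This is positive if $c=1$. If $\varepsilon=0$, it exceeds $-\lambda'/(\lambda'+k)>-\lambda'/\nu$.

If $B_N=0$ we already have $\mathsf T$. Otherwise apply Lemma 5 to $B''$ at $\lambda'$ and $\nu$. The replacement preserves both eigenvalue equations and has quotient matrix $\mathsf C$ or $\mathsf S$, with $r<\nu+\varepsilon\le k$. $\square$

## 3. The spread of the models

Put
$$f_n(k)=\big(n+c(k-\varepsilon)\big)^2-4ck(k-\varepsilon).$$
A trivial model of mass $n$ has $\operatorname{spr}(c\mathsf T)^2=f_n(k)$, which increases with $n$. For $\varepsilon=0$,
$$f_n(k)=\frac{4n^2}{2+b}-\frac c{2+b}\big(n-(2+b)k\big)^2.\tag{5}$$

**Lemma 7.** *Let $\mathsf M$ be a nontrivial model of mass $n$.*

*(a) If $c=1$, then $\operatorname{spr}(\mathsf M)^2<f_n(k)$.*

*(b) If $\varepsilon=0$, then $\operatorname{spr}(c\mathsf M)^2<4n^2/(2+b)$.*

*Proof.* **The model $\mathsf C$.** Write $k_1=k$, $k_2=r$ and $\kappa_i=k_i-\varepsilon$. The characteristic equation of $c\mathsf C$ is obtained by clearing denominators in
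$$n-t=\sum_{i=1}^2\frac{ck_i\kappa_i}{t+c\kappa_i}.$$
Comparing the two sides as $t\downarrow-c\kappa_2$ and at $t=0$ shows that there is a root in $(-c\kappa_2,0]$. Let $-c\theta$ be the smallest such root. Put $u_i=\kappa_i-\theta>0$ and $g_i=k_i\kappa_i/u_i$, so that $g_1+g_2=n+c\theta$.

Factoring out this root leaves $\sum_ig_i/(t+c\kappa_i)=1$. After clearing denominators, this quadratic has one root at most $-c\kappa_2$ and one above it. These are therefore the extreme eigenvalues. Define
$$Q(y)=(g_1+g_2)^2-2cy(g_1-g_2)+c^2y^2.$$
Computing the discriminant and substituting in $f_n$ gives
$$\operatorname{spr}(c\mathsf C)^2=Q(u_1-u_2),\qquad f_n(k)=Q(u_1),\qquad f_n(r)=Q(-u_2).$$
Strict convexity of $Q$ and (5) prove (b).

For (a), note that $g_i=u_i+2\theta+\varepsilon+\theta(\theta+\varepsilon)/u_i$. Hence $g_1-g_2\le u_1-u_2$, and for $c=1$ the function $Q$ is strictly increasing on $[u_1-u_2,\infty)$.

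**The model $\mathsf S$.** If a cubic $t^3-\tau t^2-et+\text{const}$ has real roots with middle root $\theta$, then the squared difference of its extreme roots is
$$\tau^2+4e+2\tau\theta-3\theta^2.\tag{6}$$

For (a), put $\pi=p-\varepsilon$. The characteristic polynomial of $\mathsf S-\varepsilon I$ is $(t-\pi)(t^2-kr)-kpt$. It is positive at $0$ and negative at $\min(\pi,r)$, so $0<\theta<r$. By (6),
$$\operatorname{spr}(\mathsf S)^2<(\pi+r)^2+4k(p+r)=f_n(k).$$

For (b), put
$$m=k+r,\qquad R=br,\qquad L=n-(2+b)m,\qquad\tau=p+am=L+2bm.$$
The characteristic polynomial of $c\mathsf S$ is
$$\chi(t)=t^3-\tau t^2-c\big(pm-R(p-k)\big)t+c^2pkR .$$
With $\Gamma(u)=(p-u)(R-u)-bu^2$, it can be written as
$$bc^{-2}\chi(cu)=(bk+au)\Gamma(u)-u^2(p-u).$$
This is positive at $0$. It is negative at the first positive zero of $\Gamma$, which lies below $\min(p,R)$. So the middle root is $cu$ with $0<u<R$ and $\Gamma(u)>0$. Thus $v=R-u>0$ satisfies
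$$pv>uv+bu^2.\tag{7}$$
Using $f_n(m)=\tau^2+4cpm$ and $p-k=L+bm+r$, formula (6) becomes
$$\operatorname{spr}(c\mathsf S)^2=f_n(m)-c\,\big(2RL+2\tau v+4br^2+3cu^2\big).\tag{8}$$
By (5), it suffices to prove that
$$\Psi=\frac{L^2}{2+b}+2RL+2\tau v+\frac{4R^2}b>0 .$$
We use $m\ge2r$. If $b\le1$, substitute $\tau=L+2bm$ and minimize over $L$ to get
$$\Psi\ge-3(R+v)^2+8Rv+4R^2=(R-v)(R+3v)>0 .$$
If $b>1$, put $\eta=4-4/b<2$. The terms of $\Psi$ other than $2\tau v$ sum to at least $-(2+b-4/b)R^2\ge-\eta R^2$. By (7),
$$2\tau v\ge2pv+\eta Rv>2uR+\eta Rv.$$
Hence $\Psi>(2-\eta)uR>0$. $\square$

## 4. Proof of Theorem 1

Take $c=1$, with $\varepsilon=1$ for part (a) and $\varepsilon=0$ for part (b). Then
$$f_n(k)=f^*-3(k-k^*)^2,\qquad f^*=\tfrac43(n^2-\varepsilon n+\varepsilon),\qquad k^*=\frac{n+\varepsilon}3 .$$
The maximum over integers $k$ is $\lfloor f^*\rfloor\ge f^*-\frac13$. It occurs only at the integer nearest to $k^*$, which gives the matrices in the theorem.

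### 4.1. Symmetric 0–1 matrices

Let $G$ maximize the spread among symmetric 0–1 matrices, with zero diagonal if $\varepsilon=1$. The cases $n=2$ and $(n,\varepsilon)=(3,1)$ are immediate by inspection, so exclude them.

Put $A=G+\varepsilon I$ and $B=J-A$. Then $s^2\ge f^*-\frac13>n^2$ and $\lambda\le n$, so $\nu>0$.

**Normality.** This step follows [2, 5]. Take unit extreme eigenvectors $x\ge0$ and $z$, with $\sum z_i\ge0$. The vector $z$ takes both signs. Put $M_{ij}=x_ix_j-z_iz_j$, so that $s=\sum G_{ij}M_{ij}$.

By maximality, $G$ maximizes this linear form. Every other admissible maximizer of the form also has $x,z$ as extreme eigenvectors. One such maximizer has a $1$ at each admissible position with $M_{ij}\ge0$. It joins $P=\{z>0\}$ completely to $N=\{z\le0\}$, so $x>0$ by Perron–Frobenius.

Suppose $M_{ij}=0$ at an admissible position. Toggling that position changes $G$ by a matrix having $x$ as an eigenvector. This is impossible, since $x>0$ and $n\ge3$. Hence, at admissible positions, $B_{ij}=1$ exactly when $z_iz_j>x_ix_j$. After rescaling $x$, the matrix $B$ is normal.

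Proposition 6 and Lemma 7(a) give
$$\lfloor f^*\rfloor\le s^2\le(s+D)^2\le f^*-3(k-k^*)^2,\tag{9}$$
and the last inequality is strict unless $B_N=0$.

If $G_P=0$, then $z$ is constant on $P$ and we may take $h=m$, $k=q$ in Lemma 4. Since $q$ is an integer, (9) forces $B_N=0$ and $q$ nearest to $k^*$. This is the desired conclusion.

It remains to rule out $G_P\neq0$. In that case choose the largest solution $h$ of (2). When $\varepsilon=0$, the left side of (2) is decreasing for $h<\beta/\nu$, so $h\ge\beta/\nu$ and $k\le2\nu$.

**A lower bound for the gain.** For $i\in P$, let $d_i$ be the $i$th row sum of $B$. Then $d_i\ge1$, since $(Bz)_i>0$. Put
$$x_0=\min_Px,\qquad\Sigma=\sum_{i\in P}d_i\delta_i,\qquad\ell=|N|=n-q.$$
By (1), $\lambda D\ge x_0\Sigma$. We claim that
$$\Sigma\ge q-k,\qquad \Sigma\ge\frac1{1+\eta},\qquad x_0\ge\frac\ell{n-\varepsilon+\ell},\tag{10}$$
where $\eta=1$ if $\varepsilon=1$, and $\eta=1+1/\nu$ if $\varepsilon=0$. Below, $x(V)$ and $z(V)$ denote sums over a set $V$.

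The first bound follows from (3) and $s\ge\nu$.

For the second, put $\bar z_i=\sum_{j\in P}G_{ij}z_j$, so that $(\nu+\varepsilon)z_i+\beta=Z-\bar z_i$. Let $V_0=\{i\in P:\bar z_i=0\}$ and $V_1=P\setminus V_0\ne\emptyset$. Since $B_P$ has no zero row, a vertex maximizing $z_i/x_i$ lies in $V_0$. Therefore
$$(\nu+\varepsilon)m+\beta=Z,\qquad(\nu+\varepsilon)(m-z_i)=\bar z_i.$$
As $\nu+\varepsilon\le s$, it follows that
$$\delta_i\ge\frac{m-z_i}{m+\beta/s}\ge\frac{\bar z_i}Z.$$
Every $i\in V_1$ has $d_i\ge|V_0|$ and has a $G$-neighbour in $V_1$. Hence $\Sigma\ge|V_0|\,z(V_1)/Z$. Taking any $i\in V_1$ gives $m=z_i+\bar z_i/(\nu+\varepsilon)\le\eta\,z(V_1)$. Thus $Z\le(\eta|V_0|+1)z(V_1)$, and the second bound follows.

For the third, recall that $G$ joins $P$ completely to $N$ and that $\sum x_i=\lambda$. So
$$(\lambda-\varepsilon)x(N)\ge\ell\big(\lambda-x(N)\big),\qquad(\lambda-\varepsilon)x_0\ge x(N).$$
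Combining these with $\lambda\le n$ completes the proof of (10).

**The contradiction.** By (10), $D>0$. So (9) shows that $k^*$ is not an integer, whence $n\ge4$. It also gives $|k-k^*|\le\frac13$ and $2sD<\frac13$. Therefore
$$\frac s\lambda\,x_0\Sigma<\frac16.\tag{11}$$

Suppose $q-k\ge1$, and put $y=n-k-1\ge(2n-5)/3\ge n/4$. Then $\ell\le y\le\ell(q-k)$. By (10), $x_0\Sigma\ge y/(n+y)\ge\frac15$, contradicting (11).

So $q-k<1$. Since $3\nmid n+\varepsilon$, this gives $3q\le n+\varepsilon+2$.

If $\varepsilon=1$, then $\ell\ge(2n-3)/3\ge(n-1)/2$. By (10), $x_0\ge\frac13$ and $\Sigma\ge\frac12$, contradicting (11). **This proves the Gregory–Hershkowitz–Kirkland conjecture.**

If $\varepsilon=0$, note that $q\ge2$. Either $q-k\ge\frac13$, or $\nu\ge k/2>\frac56$. In both cases (10) gives $\Sigma\ge\frac5{16}$. Since $n\ge4$, we have $s\ge1.14n$, and so $\lambda\ge s-k\ge1.14n-(n+1)/3$. By (1), $\lambda(1-x_0)\le x(P)\le x_0+q-1$. Hence
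$$1-x_0\le\frac q{\lambda+1}\le\frac{n+2}{2.42n+2}<0.52 .$$
The left side of (11) then exceeds $1.14\cdot0.48\cdot\frac5{16}=0.171$, a contradiction.

### 4.2. General matrices

Let $H$ be as in Theorem 1. Its real eigenvalues lie between the extreme eigenvalues of $H_0=(H+H^{\mathsf T})/2$. Round the entries of $H_0$ on and above the diagonal independently to $0$ or $1$, preserving their means. Spread is convex on symmetric matrices, so $\operatorname{spr}(H_0)^2\le\lfloor f^*\rfloor$.

Equality requires every possible rounding to be extremal. All extremal 0–1 matrices have the same number of ones. So equality forces $H_0$ itself to be an extremal 0–1 matrix, and then $H=H_0$.

It remains to show that a nonreal eigenvalue has squared distance less than $\lfloor f^*\rfloor$ from every other eigenvalue. As in [7], we use that nonreal eigenvalues come in pairs.

Write $F=H+\frac\varepsilon2I=S+K$, with $S$ symmetric and $K$ skew-symmetric. Let $\rho$ be the Perron root of $F$, and let $\Lambda=\lambda_{\max}(S)\ge\rho$. Let $\mu$ be a nonreal eigenvalue of $F$ and $\mu'\neq\mu$ another eigenvalue. With $\|\cdot\|$ the Frobenius norm, we have $\|F\|<n$ and
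$$\|F\|^2\le\sum_{i,j}F_{ij}-\frac{\varepsilon n}4\le n\Lambda-\frac{\varepsilon n}4.$$
Also $2(\operatorname{Im}\mu)^2\le\|K\|^2\le n^2/4$, since $|\operatorname{Im}\mu|$ is at most the largest singular value of $K$, which is repeated.

In three cases we get $|\mu-\mu'|^2<n^2\le\lfloor f^*\rfloor$. The last two use Schur's inequality, which bounds the sum of the squared moduli of the eigenvalues by $\|F\|^2$.

- If $\mu'=\bar\mu$, then $|\mu-\mu'|^2\le n^2/2$.
- If $\mu'\notin\{\bar\mu,\rho\}$, then $|\mu-\mu'|^2\le2|\mu|^2+|\mu'|^2+\rho^2\le\|F\|^2$.
- If $\mu'=\rho$ and $\operatorname{Re}\mu\ge0$, then $|\mu-\mu'|^2\le|\mu|^2+\rho^2\le\|F\|^2$.

Finally, let $\mu'=\rho$ and $\operatorname{Re}\mu<0$. The compression of $S$ to a real invariant plane for $\mu,\bar\mu$ has trace $2\operatorname{Re}\mu$. So the two smallest eigenvalues of $S$ sum to at most $2\operatorname{Re}\mu$, and $\|S\|^2\ge\Lambda^2+2(\operatorname{Re}\mu)^2$. Since $\|F\|^2=\|S\|^2+\|K\|^2$, we obtain
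$$(\Lambda-n/2)^2+2|\mu|^2\le(n^2-\varepsilon n)/4 .$$
Two applications of Cauchy–Schwarz give
$$|\rho-\mu|^2<(\Lambda+|\mu|)^2\le\frac{n^2}2+2\Big(\Lambda-\frac n2+|\mu|\Big)^2\le\frac{5n^2-3\varepsilon n}4\le f^*-\frac13 .$$
The last step is $n^2\ge4$ for $\varepsilon=0$, and $(n-3)(n-4)\ge0$ for $\varepsilon=1$. $\square$

## 5. Proof of Theorem 2

From now on $\varepsilon=0$. For points of $\mathbb R^2$ write $[(x,z),(x',z')]=xx'-zz'$.

### 5.1. Part (a)

For unit functions $x,z\in L^2[0,1]$, put $M(u,v)=x(u)x(v)-z(u)z(v)$ and
$$\Phi(x,z)=\iint\max(M,aM)=\frac c2\iint|M|+\frac b2\Big(\big({\textstyle\int}x\big)^2-\big({\textstyle\int}z\big)^2\Big).$$
The maximum of $\Phi$ is the maximum spread of an $[a,1]$-valued kernel of mass $1$. It is attained, by compactness, and it is at least $2/\sqrt{3+a}>1$ by (5).

Let $(x,z)$ be any maximizing pair, and put $B=1_{\{M<0\}}$. Then $x,z$ are extreme eigenfunctions of $W=J-cB$. Both eigenvalues are nonzero, because $W$ has operator norm at most $1$. So $x,z$ are bounded and orthogonal. Choose signs so that $\alpha=\int x\ge0$ and $\gamma=\int z\ge0$.

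The value of $\Phi$ depends only on the joint distribution of $(x,z)$. Given measurable $\sigma:[0,1]\to[-1,1]$, replace $(x(u),z(u))$ by $\pm(x(u),z(u))$ with probabilities $(1\pm\sigma(u))/2$. This preserves both norms and $\iint|M|$. Hence $\sigma=1$ maximizes $\langle\sigma,x\rangle^2-\langle\sigma,z\rangle^2$.

Taking $\sigma$ to be a small multiple of $x$ shows that $\alpha>\gamma$. This applies to every maximizing pair, so no top eigenfunction of $W$ has integral zero. Small perturbations of $\sigma=1$ show that
$$\tilde x:=\alpha x-\gamma z\ge0.$$
Put $\tilde z=\alpha z-\gamma x$, a nonzero function of integral zero. With $\Delta=\alpha^2-\gamma^2>0$,
$$\Delta M(u,v)=\tilde x(u)\tilde x(v)-\tilde z(u)\tilde z(v),\qquad\Delta x=\alpha\tilde x+\gamma\tilde z,\qquad\Delta z=\alpha\tilde z+\gamma\tilde x .$$
So after rescaling $x$, the kernel $B$ is normal, with $P=\{\tilde z>0\}$ and threshold function $|\tilde z|/\tilde x$ (taken to be $0$ where $\tilde z=0$).

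Proposition 6, Lemma 7(b) and (5) now give $\max\Phi=2/\sqrt{3+a}$. Viewing matrices as step kernels proves the bound in (a). By (5), rounding $n/(3+a)$ to a nearest integer lowers $f_n$ by at most $c(4-c)/4<1$. This proves the rest of (a).

We also need the maximizer. The model must be trivial, so $B_N=0$ and $\gamma>0$. We must also have $D=0$. On $P$ we have $x>0$ and $Bz>0$, so $Bx>0$ and $x<1$. Thus $D=0$ forces $z=h$ on $P$. Then $q=k$ by (3), and $B_P=1$ by (1). Finally, (5) gives $k=1/(3+a)$.

Thus, for every maximizing pair, $W$ is the two-block kernel $\begin{pmatrix}1&1\\1&a\end{pmatrix}$ with block masses
$$\pi_1=\frac{1+b}{2+b},\qquad\pi_2=\frac1{2+b}.$$

### 5.2. Part (b)

We adapt the vertex-replacement argument of [2]. Let $A_n$ be maximizers along any sequence $n\to\infty$. Normalize their extreme eigenvectors by $\sum x_i^2=\sum z_i^2=n$. Both extreme eigenvalues have order $n$, so the points $(x_i,z_i)$ are uniformly bounded. By maximality,
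$$(A_n)_{ij}=1\ \text{ if }x_ix_j>z_iz_j,\qquad(A_n)_{ij}=a\ \text{ if }x_ix_j<z_iz_j.\tag{12}$$

Along a subsequence, the empirical distributions of the points $(x_i,z_i)$ converge to the distribution of a maximizing pair for $\Phi$. By §5.1, the limit has two linearly independent atoms $w_j=(\xi_j,\zeta_j)$, of masses $\pi_j$.

Partition the indices into $V_1,V_2$ according to the nearer atom. By (12), $A_n$ agrees with the corresponding two-block matrix outside $o(n^2)$ entries. So its extreme eigenvalues, divided by $n$, converge to those of $W$. In this subsection we denote the latter by $\lambda$ and $-\nu$.

Define
$$T(t_1,t_2)=\sum_{j=1}^2t_j\pi_j\,(\xi_j/\lambda,\,-\zeta_j/\nu),\qquad Q(x,z)=\lambda x^2+\nu z^2 .$$
The linear map $T$ is invertible. Let $t^{(i)}\in[a,1]^2$ list the averages of row $i$ over $V_1$ and $V_2$. The eigenvalue equations give $(x_i,z_i)=T(t^{(i)})+o(1)$, uniformly in $i$.

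For $t\in[a,1]^2$, replace row and column $i$ by the vector equal to $t_j$ on $V_j$, and replace $(x_i,z_i)$ by $T(t)$. The difference of the two Rayleigh quotients changes by $Q(T(t))-Q(x_i,z_i)+o(1)$. By maximality, $t^{(i)}$ is therefore within $o(1)$ of a maximizer of $Q\circ T$ on the square.

Since $Q\circ T$ is a positive definite quadratic form, its maximizers are corners other than $(a,a)$. Hence every $(x_i,z_i)$ is within $o(1)$ of one of
$$w_1=T(1,1),\qquad w_2=T(1,a),\qquad w_3=T(a,1)=bw_1-w_2 .$$

For the limit kernel, $sM=2W-(\lambda-\nu)\Pi$, where $s=\lambda+\nu$ and $\Pi$ is the projection onto block-constant functions. Since $\lambda-\nu=2b/(2+b)$,
$$s[w_1,w_1]=\frac2{1+b},\qquad s[w_1,w_2]=2,\qquad s[w_2,w_2]=-2 .$$
It follows that $[w_1,w_3]<0$, $[w_2,w_3]>0$ and $[w_3,w_3]<0$.

Let $p,k,r$ count the indices near $w_1,w_2,w_3$, so that $r=o(n)$. For large $n$, (12) now determines every entry of $A_n$. If $r=0$, then $A_n$ is permutation similar to $E_{n,k}(a)$, and (5) finishes the proof. If $r\ge1$, its quotient matrix is $c\mathsf S$, and (5) and (8) give
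$$\operatorname{spr}(A_n)^2=\frac b2f_n(k-r)+\Big(1-\frac b2\Big)f_n(k+r)-c\,\big(2\tau v+3cu^2-2R^2\big).$$

We claim that the last bracket is positive for large $n$. Since $\tau/n\to2b/(2+b)$ and $R=o(n)$, this is clear if $v\ge R/10$. Otherwise $u>0.9R$, and it suffices to note that $2\tau v+3cu^2\ge3u^2$. That inequality is immediate for $b\le1$. For $b>1$ it follows from $\tau\ge p$ and (7).

So $E_{n,k-r}(a)$ or $E_{n,k+r}(a)$ has larger spread than $A_n$, a contradiction. $\square$

## 6. Proof of Theorem 3

Take $c=1$. The set $\mathcal R$ consists of the pairs $(\lambda,\nu)$ of all graphons, and it contains the pairs (i) and (ii).

**Sufficiency.** Let a graphon $W$ have pair $(\lambda_0,\nu_0)$, and let $(\lambda,\nu)\ne(0,0)$ lie below it, with $0\le\nu\le\lambda$.

If $\nu_0/\lambda_0\ge\nu/\lambda$, move linearly from $W$ to $J$. The first coordinate stays at least $\lambda_0$, and the ratio of the coordinates ends at $0$.

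Otherwise, let $z$ be a bottom eigenfunction of $W$, and move linearly to the bipartite graphon $W\cdot1_{\{z(u)z(v)<0\}}$. Testing with $z$ shows that the second coordinate stays at least $\nu_0$. The ratio ends at $1$.

In both cases we meet a graphon whose pair is a multiple of $(\lambda,\nu)$ by a factor at least $1$. Scaling it down gives $(\lambda,\nu)\in\mathcal R$.

**Necessity.** Pairs with second coordinate $0$ lie below $(1,0)$. Given any other point of $\mathcal R$, choose a graphon $J-B$ whose pair $(\lambda,\nu)$ dominates it, with $\lambda+\nu$ maximal. Take extreme eigenfunctions $x\ge0$ and $z$, with $\int z\ge0$.

By maximality, any change of $B$ that does not increase $\langle x,Bx\rangle$ or decrease $\langle z,Bz\rangle$ preserves the pair and both eigenfunctions. So we may set $B=0$ wherever $z(u)z(v)\le0$. The graphon is then connected, so $\lambda$ is simple and $x>0$.

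Put $\phi=|z|/x$. On the set $\{z(u)z(v)>0\}$, keep $\langle x,Bx\rangle$ fixed and maximize $\langle z,Bz\rangle$. A maximizer is obtained by filling the largest values of $\phi(u)\phi(v)$ first. Thus, for some $\gamma\in[0,\infty]$, it equals $1$ where $\phi(u)\phi(v)>\gamma$ and $0$ where $\phi(u)\phi(v)<\gamma$. Break ties by the rule $u+v>t$, with $t$ chosen to preserve $\langle x,Bx\rangle$.

On each sign class of $z$, this kernel is the limit as $\eta\downarrow0$ of the threshold kernels defined by $\phi(u)e^{\eta(u-t/2)}$. So we may assume that $B$ is normal.

By Proposition 6, the point is dominated by the pair of a model of mass at most $1$. Scaling the mass up to $1$ only increases that pair. The models $\mathsf T$ and $\mathsf S$ belong to family (i).

It remains to treat $\mathsf C$. If $p=0$, its pair is at most $(\frac12,\frac12)$, which is in (ii). Suppose $p>0$. The characteristic polynomial is
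$$t(t^2-kr)-p(t+k)(t+r).$$
Write its roots as $\lambda,-\theta,-\nu$, where $0\le\theta<r\le\nu\le k$, and put $d=\lambda-\nu=p+\theta$. Vieta's formulas give $pkr=\lambda\nu(d-p)$ and express the mass as
$$p+k+r=g(p):=p-d+\frac{2\lambda\nu+d^2}p-\frac{\lambda\nu d}{p^2}.$$
Evaluating the polynomial at $-\nu$ gives $kr\le\nu^2$. Hence
$$\frac{\lambda d}{\lambda+\nu}\le p\le d.$$

With $\lambda,\nu$ fixed, $g'(p)=(p-d)(p^2+dp-2\lambda\nu)/p^3$. On $(0,d)$ this can change sign only from positive to negative. So $g$ attains its minimum over the displayed interval at an endpoint.

The right endpoint gives the mass of the trivial model with $p=d$ and $k=\lambda\nu/d$. The left endpoint gives the mass of the model $\mathsf C$ with $p=\lambda d/(\lambda+\nu)$ and $k=r=\nu$. Both models have extreme eigenvalues $\lambda$ and $-\nu$, and one of them has mass at most $1$. Scaled to mass $1$, it belongs to (i) or (ii), respectively. $\square$
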